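\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eqd}{\ \stackrel{\mathrm{(d)}}{=}\ }
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Perpetual integral functionals as hitting times:\\
a proof from one exponential martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B^{(\mu)}$ be a Brownian motion with drift $\mu>0$ and $f$ a
$C^2$ function whose derivative has no zeros. Salminen and Yor showed that
$$
\int_0^\infty f'(B^{(\mu)}_s)^2\,ds
\qquad\text{and}\qquad
\int_0^\infty f'(B^{(\mu)}_s)^2\,\one_{\{B^{(\mu)}_s>0\}}\,ds
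$$
can be represented as hitting times of explicit diffusions, the second of
which is reflecting. We obtain both representations, and the criterion for
the functionals to be finite, from two substitutions in one exponential
martingale. The proof needs only It\^o's formula, martingale convergence and
optional stopping. It also gives a short derivation of the one-sided
Dufresne identity.

\medskip\noindent
Keywords: Time change, exponential martingale, reflecting Brownian motion,
Dufresne's functional.

\medskip\noindent
AMS Classification: 60J65, 60J60, 60G44.
\end{abstract}

\section{Introduction and summary}

Let $B$ be a standard Brownian motion, fix $\mu>0$, and put
$B^{(\mu)}_t:=B_t+\mu t$. For a process $Z$ write
$H_a(Z):=\inf\{t:Z_t=a\}$, with $\inf\emptyset=\infty$. The functional
\begin{equation}\label{duf}
\int_0^\infty \exp(-2B^{(\mu)}_s)\,ds,
\end{equation}
introduced by Dufresne \cite{D}, was identified by Yor \cite{Y} with the time
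at which a Bessel process reaches $0$. The main theorem of Salminen and Yor
\cite{SY} extends this to a large class of integrands. Our aim is to prove
that theorem by simpler means.

We first describe its parts and their existing proofs. Here $f$ is a $C^2$
function with $f'\neq0$, with a limit $r$ at $+\infty$, and with
$\int^\infty f'(x)^2dx<\infty$.

\medskip
{\bf 1)} By \cite[Proposition 2.1]{SY},
$\int_0^\infty f'(B^{(\mu)}_s)^2ds=H_r(Z)$ a.s., where $Z$ is a time change
of $f(B^{(\mu)})$ and solves an explicit SDE. The proof applies It\^o's
formula, changes time in the resulting stochastic integral, and invokes
L\'evy's characterization of Brownian motion. Borodin and Salminen \cite{BS}
follow the same route for more general diffusions.

\medskip
{\bf 2)} By \cite[Proposition 2.3]{SY}, the functional restricted to
$\{B^{(\mu)}>0\}$ has the law of a hitting time of a reflecting diffusion.
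The argument in {\bf 1)} is run a second time, for reflecting Brownian motion
with drift. One also needs to know that the one-sided functional has the law
of the full functional of the reflecting process. This is stated without
proof in \cite{SY}. Salminen and Wallin \cite{SW} deduce it from the theorem,
quoted from It\^o and McKean \cite{IM}, that deleting the negative excursions
of a diffusion produces the reflecting diffusion.

\medskip
{\bf 3)} That these hitting times are finite is imported in \cite{SY} from a
criterion of Engelbert and Senf \cite{ES}. Proofs of this criterion and its
extensions use Ray--Knight theorems \cite{SY2,MU}, Williams' time reversal
\cite{MU}, or boundary classification or Khas'minskii's lemma \cite{KSY}.

\medskip
In Section \ref{main} we treat the free and the reflecting process together
and derive all three parts from the local martingale $\cE^g$ of
Lemma \ref{mart}, which depends on a function $g$. The choice $g=\theta f$
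gives the SDE. The choice $g=\log u$, with $u$ a solution of a linear ODE
that is constant on $(-\infty,0]$, gives a Laplace transform. This transform
is the same for the free and the reflecting process, which settles
{\bf 2)}, and its behaviour at $0$ settles {\bf 3)}.

The individual devices are classical. The process $Z$ is the one constructed
in \cite{SY}. Describing a diffusion by exponential martingales goes back to
Stroock and Varadhan \cite{SV}. Reading off Gaussian increments from an
imaginary exponential is the idea of Kunita and Watanabe's proof of L\'evy's
theorem \cite{KW}, and prolonging a stopped Brownian motion by an independent
one is standard \cite[Ch.~V, \S1]{RY}. The series for $u$, with its two-sided
bound, is modelled on the usual proof of Feller's test
\cite[\S5.5.C]{KS}. Laplace transforms of perpetual functionals are also
linked to an ODE in \cite[Section 4]{SY}, there through the theory of
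invariant functions.

The gain is that a single short argument replaces two parallel proofs and the
theorems they quote. For the SDE taken alone, the saving is in prerequisites
and not in lines, since the earlier derivation is already brief once the
time change theory and L\'evy's theorem are granted. We do not discuss the
general diffusions of \cite{BS,SW}, nor the merely measurable integrands
allowed in \cite{ES,MU}.

Section \ref{ex} applies the results to (\ref{duf}) and to its one-sided
version, and the Appendix states the facts that we quote. The following table
compares what each step uses in addition to It\^o's formula and basic
martingale theory.

\begin{center}
\small
\begin{tabular}{|p{3cm}|p{5.6cm}|p{3.4cm}|}
\hline
Step & Earlier proofs & This paper\\
\hline
SDE, free and reflecting & Time change of stochastic integrals and L\'evy's
theorem, once for each case & $g=\theta f$\\
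\hline
One-sided identity in law & Deletion of negative excursions & $g=\log u$\\
\hline
Finiteness & Engelbert--Senf criterion & The same $u$\\
\hline
\end{tabular}
\end{center}

\section{Perpetual functionals and first hitting times}\label{main}

Let $B$ be a Brownian motion, started at $0$, with respect to a filtration
$(\cF_t)$ satisfying the usual conditions. Put $U:=B^{(\mu)}+\ell$, where
$$
\ell_t:=0\quad\text{(free case)}
\qquad\text{or}\qquad
\ell_t:=-\min_{s\le t}B^{(\mu)}_s\quad\text{(reflecting case)}.
$$
In both cases $\ell$ is continuous and non-decreasing, $d\ell$ is carried by
$\{t:U_t=0\}$, and $U_t\ge B^{(\mu)}_t\to\infty$ a.s. We discard the null set
on which this limit fails.

\begin{proposition}\label{thm}
Let $f:\R\to\R$ be a $C^2$ function with $f'(x)\ne0$ for all $x$, and let
$r:=\lim_{x\to\infty}f(x)\in[-\infty,\infty]$. Define
$$
I_s:=\int_0^s f'(U_v)^2\,dv,\qquad
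\alpha_t:=\inf\{s:I_s>t\},\qquad
G:=\frac{\frac12f''+\mu f'}{(f')^2}.
$$
Set $Z_t:=f(U_{\alpha_t})$ for $t<I_\infty$ and $Z_t:=r$ for $t\ge I_\infty$.

\smallskip\noindent
{\bf a:} $Z$ is continuous in $[-\infty,\infty]$, and $I_\infty=H_r(Z)$ a.s.

\smallskip\noindent
{\bf b:} On an extension of the probability space there are a filtration
$(\cG_t)$, to which $Z$ is adapted, and a $(\cG_t)$-Brownian motion $\beta$
such that
\begin{equation}\label{sde}
Z_t=f(0)+\beta_t+\int_0^tG\circ f^{-1}(Z_s)\,ds+f'(0)\,\ell_{\alpha_t},
\qquad t<H_r(Z).
\end{equation}

\noindent
{\bf c:} In the reflecting case,
$$
\int_0^\infty f'(B^{(\mu)}_s)^2\,\one_{\{B^{(\mu)}_s>0\}}\,ds\eqd H_r(Z).
$$

\noindent
{\bf d:} $H_r(Z)$ is a.s.\ finite if $\int_0^\infty f'(x)^2dx<\infty$, and
a.s.\ infinite otherwise.
\end{proposition}

\begin{remark}
The free case contains Proposition 2.1 of \cite{SY}. The convention
$Z_t=r$ for $t\ge I_\infty$ is implicit there.

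To obtain Proposition 2.3 of \cite{SY}, let $f$ be decreasing and apply the
reflecting case to $f(0)-f$. Then $Z_t=f(0)-f(U_{\alpha_t})$, the level to be
hit is $f(0)-r$, and (\ref{sde}) becomes
$$
dZ_t=d\beta_t-G\circ f^{-1}(f(0)-Z_t)\,dt+dL_t,\qquad Z_0=0,
$$
with $G$ the function associated with $f$. The process
$L_t:=-f'(0)\ell_{\alpha_t}$ is continuous and non-decreasing, and it grows
only when $U_{\alpha_t}=0$, that is, when $Z_t=0$. In \cite{SY} the
reflecting process is built from $-B$ instead of $B$, which changes no law.
\end{remark}

All the stochastic calculus that we need is in the next lemma.

\begin{lemma}\label{mart}
For a $C^2$ function $g:\R\to\C$ put $Qg:=\frac12g''+\mu g'+\frac12(g')^2$.
Then
$$
\cE^g_t:=\exp\Big(g(U_t)-g(0)-\int_0^tQg(U_s)\,ds-g'(0)\,\ell_t\Big)
$$
is a continuous local martingale.
\end{lemma}

\begin{proof}
Since $g'(U_t)\,d\ell_t=g'(0)\,d\ell_t$, It\^o's formula shows that the
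exponent has differential $g'(U_t)\,dB_t-\frac12g'(U_t)^2dt$. Hence
$d\cE^g_t=\cE^g_t\,g'(U_t)\,dB_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thm} {\bf a} and {\bf b}]
Write $\zeta:=I_\infty$.

\smallskip\noindent
{\bf a:} The clock $I$ is an increasing homeomorphism of $[0,\infty)$ onto
$[0,\zeta)$, with inverse $\alpha$. The strictly monotone function $f$ omits
the value $r$, while $f(U_s)\to r$. Thus $Z_t\neq r$ for $t<\zeta$, and
$Z_t\to r$ as $t\uparrow\zeta$.

\smallskip\noindent
{\bf b:} Define, path by path,
$$
M_s:=f(U_s)-f(0)-\int_0^sG(U_v)\,dI_v-f'(0)\,\ell_s .
$$
For $\theta\in\C$ we have $Q(\theta f)=(\theta G+\frac12\theta^2)(f')^2$, so
that
$$
\cE^{\theta f}_s=\exp\big(\theta M_s-\tfrac12\theta^2I_s\big).
$$
For $\theta=\pm1$ these local martingales are positive and therefore
converge. So on $\{\zeta<\infty\}$ both $e^{M}$ and $e^{-M}$ have finite
limits, and a finite limit $M_\infty$ exists. Consequently $M_{\alpha_t}$ is
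defined and continuous for all $t\ge0$. Each $\alpha_t$ is a stopping time,
and $I_{\alpha_t}=t\wedge\zeta$.

Adjoin a Brownian motion $W$ independent of $\cF_\infty$, and put
$$
\beta_t:=M_{\alpha_t}+W_t-W_{t\wedge\zeta},\qquad
\cG_t:=\cF_{\alpha_t}\vee\sigma(W_v:v\le t).
$$
Both $Z$ and $\beta$ are $(\cG_t)$-adapted. For $t<\zeta$ we have
$\beta_t=M_{\alpha_t}$, and this is (\ref{sde}) after the substitution
$v=\alpha_s$ in the integral defining $M$.

To see that $\beta$ is a Brownian motion, fix $s<t$ and $\lambda\in\R$. Given
$\cF_\infty\vee\sigma(W_v:v\le s)$, the contribution
$W_t-W_{(s\vee\zeta)\wedge t}$ of $W$ to $\beta_t-\beta_s$ is centred
Gaussian with variance $(t-s)-(I_{\alpha_t}-I_{\alpha_s})$. Integrating it
out, and then using the independence of $W$ and $\cF_\infty$, we get
$$
\E\Big(e^{i\lambda(\beta_t-\beta_s)+\lambda^2(t-s)/2}\,\Big|\,\cG_s\Big)
=\E\Big(\cE^{i\lambda f}_{\alpha_t}\big/\cE^{i\lambda f}_{\alpha_s}
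\,\Big|\,\cF_{\alpha_s}\Big).
$$
Up to time $\alpha_t$ we have $1\le|\cE^{i\lambda f}|\le e^{\lambda^2t/2}$,
so the right hand side equals $1$ by optional stopping. Hence
$\beta_t-\beta_s$ is independent of $\cG_s$ and has the law $N(0,t-s)$.
\end{proof}

The remaining two claims follow from the second substitution.

\begin{lemma}\label{lap}
Let $h:\R\to[0,\infty)$ be continuous and $k:=h\one_{(0,\infty)}$. Put
$c_0:=1$ and, for $n\ge1$,
$$
c_n:=\mu^{-n}\int_{0<y_1<\dots<y_n}\ \prod_{j=1}^nh(y_j)
\prod_{j=1}^{n-1}\big(1-e^{-2\mu(y_{j+1}-y_j)}\big)\,dy .
$$
Then in both cases, for $\gamma>0$ and with $1/\infty=0$,
\begin{equation}\label{series}
\E\exp\Big(-\gamma\int_0^\infty k(U_s)\,ds\Big)
=\Big(\sum_{n\ge0}\gamma^nc_n\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $h$ by $h(x)\min(mx^+,1)$ and letting $m\uparrow\infty$, we may
assume by monotone convergence that $k$ is continuous. Let
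$$
T\varphi(x):=\frac1\mu\int_{-\infty}^x\big(1-e^{-2\mu(x-y)}\big)k(y)\varphi(y)\,dy,
\qquad u:=\sum_{n\ge0}\gamma^n\,T^n1 .
$$
The function $T^n1(x)$ is non-negative and increases to $c_n$ as
$x\uparrow\infty$. It is bounded by $(\mu^{-1}\int_{-\infty}^xk)^n/n!$, so
the series converges locally uniformly. Thus $u$ is continuous and
non-decreasing, $u=1$ on $(-\infty,0]$, $u(\infty)=\sum\gamma^nc_n$, and
$u=1+\gamma Tu$. Differentiating the last relation shows that $u$ is $C^2$
and $\frac12u''+\mu u'=\gamma ku$.

For $g:=\log u$ this means $Qg=\gamma k$, and $g(0)=g'(0)=0$. The term in
$\ell$ therefore drops out, and in both cases
$$
\cE^{g}_t=u(U_t)\exp\Big(-\gamma\int_0^tk(U_s)\,ds\Big).
$$
For $x>0$ this process is bounded by $u(x)$ up to the finite time $H_x(U)$.
Optional stopping gives
$\E\exp\big(-\gamma\int_0^{H_x(U)}k(U_s)\,ds\big)=1/u(x)$. Now let
$x\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thm} {\bf c} and {\bf d}]
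Take $h=(f')^2$ and put $J:=\int_0^\infty k(U_s)\,ds$.

\smallskip\noindent
{\bf c:} By (\ref{series}), $J$ has the same law in the two cases. In the
free case $J$ is the one-sided functional. In the reflecting case, reversing
the increments on $[0,t]$ gives
$$
U_t=\max_{s\le t}\big(B^{(\mu)}_t-B^{(\mu)}_s\big)
\eqd\max_{s\le t}B^{(\mu)}_s,
$$
which is a.s.\ positive for $t>0$. By Fubini's theorem $U$ spends no time at
$0$, and so $J=I_\infty=H_r(Z)$ a.s.

\smallskip\noindent
{\bf d:} Since $U_s>0$ for all large $s$, the variables $I_\infty$ and $J$
are finite together. We have $c_1=\mu^{-1}\int_0^\infty h$ and
$c_n\le c_1^n/n!$, so (\ref{series}) yields
$$
e^{-\gamma c_1}\le\E\,e^{-\gamma J}\le(1+\gamma c_1)^{-1}.
$$
If $c_1=\infty$, then $J=\infty$ a.s. If $c_1<\infty$, letting
$\gamma\downarrow0$ shows that $J<\infty$ a.s.
\end{proof}

\begin{remark}
{\bf (1)} From $Z_{I_s}=f(U_s)$ we also get $I_{H_x(U)}=H_{f(x)}(Z)$ for
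$x>0$, which is Remark 2.2 of \cite{SY}.

\smallskip\noindent
{\bf (2)} The name ``diffusion'' for $Z$ is justified in the usual way. Let
$S$ be a stopping time of $(\cF_{\alpha_t})$. The identity
$\{\alpha_S<s\}=\bigcup_{q\in\mathbf{Q}_+}\{S<q,\ \alpha_q<s\}$ shows that
$\alpha_S$ is an $(\cF_t)$-stopping time and that events prior to $S$ belong
to $\cF_{\alpha_S}$. On $\{S<I_\infty\}$ the path $Z_{S+\cdot}$ is built from
$U_{\alpha_S+\cdot}$ exactly as $Z$ is built from $U$, and
$U_{\alpha_S}=f^{-1}(Z_S)$. So $Z$ inherits the strong Markov property of
$U$.
\end{remark}

\section{Two perpetual functionals in detail}\label{ex}

Throughout this section $a>0$, and $R^{(\delta)}$ denotes a Bessel process of
dimension $\delta$.

\subsection{Dufresne's functional}

In the free case take $f(x)=e^{-ax}/a$. Then $r=0$ and
$G\circ f^{-1}(z)=(1-2\mu/a)/(2z)$, so (\ref{sde}) is the Bessel equation of
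dimension $2-2\mu/a$. We recover Yor's identity
$$
\int_0^\infty\exp(-2aB^{(\mu)}_s)\,ds=H_0(R^{(2-2\mu/a)})\quad\text{a.s.},
\qquad R^{(2-2\mu/a)}_0=1/a .
$$

\subsection{The one-sided Dufresne functional}

The next identity is Proposition 3.1\,b of \cite{SY}. Its proof there passes
through a Bessel process reflected at $1/a$ and ends with a comparison of
Laplace transforms whose details are omitted. With Lemma \ref{lap} the whole
computation takes a few lines.

\begin{proposition}
Let $R^{(2\mu/a)}$ start at $0$, with $0$ instantaneously reflecting if
$\mu<a$. Then
$$
\int_0^\infty\exp(-2aB^{(\mu)}_s)\,\one_{\{B^{(\mu)}_s>0\}}\,ds
\eqd H_{1/a}(R^{(2\mu/a)}).
$$
\end{proposition}

\begin{proof}
Take $h(x)=e^{-2ax}$ in Lemma \ref{lap}. In the variables
$y_1,y_2-y_1,\dots,y_n-y_{n-1}$ the integral defining $c_n$ factorizes:
$$
c_n=\frac{1}{\mu^{n}}\,\frac1{2an}
\prod_{m=1}^{n-1}\Big(\frac1{2am}-\frac1{2am+2\mu}\Big)
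=\frac{1}{(2a^2)^n\,n!\,(\mu/a)_n},
$$
where $(p)_n:=p(p+1)\cdots(p+n-1)$. Hence (\ref{series}) coincides with
(\ref{kent}) below for $\delta=2\mu/a$ and $b=1/a$.
\end{proof}

\section{Appendix on the results quoted}

Besides It\^o's formula for continuous semimartingales, the proof of
Proposition \ref{thm} uses two facts about martingales; see
\cite[Ch.~II and IV]{RY}.

\begin{enumerate}
\item A non-negative continuous local martingale converges a.s.\ to a finite
limit.
\item Let $N$ be a continuous local martingale, and let $\sigma\le\tau$ be
stopping times, possibly infinite. If $N_{\cdot\wedge\tau}$ is bounded, then
it converges a.s.\ and $\E(N_\tau\,|\,\cF_\sigma)=N_\sigma$.
\end{enumerate}

Section \ref{ex} also uses the Laplace transform of Bessel hitting times
\cite{K}, written as a power series. If $\delta>0$ and $R^{(\delta)}$ starts
at $0$, with $0$ instantaneously reflecting when $\delta<2$, then for
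$b,\gamma>0$
\begin{equation}\label{kent}
\E\exp\big(-\gamma H_b(R^{(\delta)})\big)
=\Big(\sum_{n\ge0}\frac{(\gamma b^2/2)^n}{n!\,(\delta/2)_n}\Big)^{-1}.
\end{equation}

\end{document}
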